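\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage{anysize}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{A short proof of the sphere waist theorem for maps to manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{28A75, 52A38, 55M20}
\keywords{waist of the sphere, Borsuk--Ulam theorem, Brunn--Minkowski inequality}

\begin{abstract}
We deduce Gromov's waist theorem, in the form of Karasev and Volovikov for maps from a sphere to a manifold, directly from the Brunn--Minkowski inequality and an intersection count modulo $2$.
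\end{abstract}

\maketitle

\section{Introduction}

Gromov~\cite{gr2003} discovered that every continuous map $S^n\to\mathbb R^m$ has a fiber whose neighborhoods are at least as large as those of an equator of codimension $m$. Memarian~\cite{mem2009} supplied a detailed proof, and Karasev and Volovikov~\cite{kv2011} replaced $\mathbb R^m$ by an arbitrary manifold, relying on~\cite{mem2009} for the geometry and analysis. We give a short proof of their theorem that includes both the topological and the geometric part.

Throughout, $S^n$ is the boundary of the closed unit ball $B\subset\mathbb R^{n+1}$, $\mu$ is the uniform probability measure on $S^n$, and $U_\epsilon(X)$ is the set of points at spherical distance less than $\epsilon$ from $X\subseteq S^n$.

\begin{thm}[Karasev--Volovikov]
\label{waist}
Let $M$ be a topological manifold of dimension $m\le n$ and let $h\colon S^n\to M$ be continuous. If $m=n$, assume also that $h_*\colon H_n(S^n,\mathbb F_2)\to H_n(M,\mathbb F_2)$ is zero. Then some point $z\in M$ satisfies
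$$
\mu U_\epsilon(h^{-1}(z))\ge \mu U_\epsilon(S^{n-m})\quad\text{for all }\epsilon>0,
$$
where $S^{n-m}\subseteq S^n$ is an equatorial subsphere.
\end{thm}

The plan is Gromov's: cut the sphere into thin convex pieces whose centers lie in one fiber, and show that each piece has enough measure near its center. The main difficulty is to find a center that both depends continuously on the piece and obeys the sharp estimate. In~\cite{mem2009} this difficulty is circumvented by means of infinite partitions, their limit measures, and approximation by generic smooth maps. For the Gaussian measure there are simpler treatments by Klartag~\cite{kl2017} and by Akopyan and Karasev~\cite{ak2018}. The latter authors use Caffarelli's contraction theorem and ask for a spherical version of it that would simplify the proof for $S^n$; see~\cite{ahz2026} for recent work on contractions of the hemisphere.

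Our simplification comes from two observations. First, a suitable center is the point of $S^n$ at which a small \emph{Euclidean} ball captures the largest volume of the \emph{cone} over the piece. This point is unique, hence continuous, and the estimate can be checked on the piece itself, without limit measures or transport. Second, for $m<n$ all the centers can be kept away from one fixed point of the sphere, and $h$ is null-homotopic on the complement of that point. This replaces the equivariant cohomology computations of~\cite{kv2011}. Besides elementary facts, we use only the Brunn--Minkowski inequality and the mod $2$ Thom class of a submanifold.

\section{A Borsuk--Ulam theorem for successive bisections}

We first state the partition result that we need. A subset of $S^n$ is called \emph{convex} if it is cut out by a closed convex cone. A \emph{partition} is a cover by sets whose pairwise intersections have measure zero. Let $1\le m<n$ and $l\ge 1$, and fix linear subspaces $L_1,\dots,L_l\subseteq\mathbb R^{n+1}$ of dimension $m+2$.

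\begin{defn}
A \emph{chain} is a sequence $u=(u_1,\dots,u_l)$ of unit vectors $u_i\in L_i$. Put
$$
K_i(u)=\{x\in\mathbb R^{n+1} : \langle x,u_j\rangle\ge 0\text{ for all }j\le i\},\qquad V(u)=K_l(u)\cap S^n.
$$
The chain is \emph{bisecting} if $\mu(K_i(u)\cap S^n)=2^{-i}$ for $i=1,\dots,l$.
\end{defn}

\begin{defn}
A \emph{center function} is a continuous map $p$ from the set of bisecting chains to $S^n$ such that $\langle p(u),u_1\rangle>0$ for every $u$.
\end{defn}

\begin{thm}
\label{partition}
Let $h\colon S^n\to M$ be a continuous map to an $m$-manifold without boundary, let $p$ be a center function, and put $q=2^l$. Then there are bisecting chains $u^1,\dots,u^q$ such that $V(u^1),\dots,V(u^q)$ form a partition of $S^n$ and
$$
h(p(u^1))=\dots=h(p(u^q)).
$$
\end{thm}

\begin{rem}
This is a variant of the partition statements in~\cite{gr2003,mem2009} (for $M=\mathbb R^m$) and in~\cite[Section~5]{kv2011}. The paper~\cite{kv2011} also treats several measures and arbitrary prime powers $q$. That generality is not needed for Theorem~\ref{waist}, and we do not consider it.
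\end{rem}

\section{Topological facts}

In this section $N$ is a topological manifold without boundary of dimension $k\ge 1$, and (co)homology has coefficients in $\mathbb F_2$.

\subsection{The configuration space}

We use Gromov's configuration space, described as in~\cite[Section~3]{kl2017}. Take the full rooted binary tree with levels $0,1,\dots,l$ and $q=2^l$ leaves. Let $Q$ be the space of families $v=(v_w)$ of unit vectors in $\mathbb R^{k+1}$, indexed by the vertices other than the root, in which siblings carry opposite vectors. Then $Q\cong(S^k)^{q-1}$ has dimension $r=k(q-1)$.

The automorphism group $G$ of the rooted tree has order $2^{q-1}$ and acts on $Q$ by permuting the indices. The action is free: among the vertices moved by $g\ne1$, one nearest to the root is exchanged with its sibling, which carries a different vector. The group also acts on $N^q$, whose factors we index by the leaves. Let $\Delta\subset N^q$ be the diagonal $\{(z,\dots,z)\}$.

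\subsection{The intersection number}

We recall a standard consequence of Poincar\'e duality~\cite[Ch.~VIII, \S11]{dold}. Let $W$ be a topological manifold without boundary. Let $Y\subset W$ be a closed subset covered by charts in which $(W,Y)$ becomes $(\mathbb R^d\times\mathbb R^r,\mathbb R^d\times 0)$. Then there is a Thom class $\tau\in H^r(W,W\setminus Y)$ that restricts to the generator in every such chart.

Since $G$ acts freely on $Q$, this applies to
$$
W=(Q\times N^q)/G,\qquad Y=(Q\times\Delta)/G.
$$
A continuous equivariant map $F\colon Q\to N^q$ has the graph $Q/G\to W$, $[v]\mapsto[v,F(v)]$. Let $[F]\in H_r(W)$ be the image of the fundamental class of the closed manifold $Q/G$, and let $I(F)\in\mathbb F_2$ be the value of $\tau$ on $[F]$. This number is invariant under equivariant homotopies, and it vanishes if $F(Q)$ misses $\Delta$.

The next lemma is the usual test map computation; compare~\cite[Section~3]{kl2017} and~\cite[Section~4]{ak2018}. In~\cite{kv2011} its role is played by the restriction of the Haefliger class to a point.

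\begin{lem}
\label{constant}
If $F$ is constant with value $(z,\dots,z)$, then $I(F)=1$.
\end{lem}

\begin{proof}
Identify a neighborhood of $z$ with $\mathbb R^k$ so that $z=0$, and let $\pr\colon\mathbb R^{k+1}\to\mathbb R^k$ forget the last coordinate. For a leaf $a$ put $T_a(v)=\sum_w\pr(v_w)$, summing over the non-root vertices of the path from the root to $a$. The maps $tT$, $0\le t\le1$, form an equivariant homotopy from $F$ to $T=(T_a)$.

The families $(y_w)$ of vectors in $\mathbb R^k$ with opposite values at siblings form a vector space of dimension $r$. Summation along paths maps it linearly to the $r$-dimensional space $(\mathbb R^k)^q/\Delta$. If all the sums are equal, then comparing sibling leaves gives $y_w=0$ on the last level, then on the preceding level, and so on. Hence this linear map is an isomorphism.

It follows that $T(v)\in\Delta$ exactly when every $v_w$ is one of the two poles of $S^k$. There are $2^{q-1}$ such $v$, so they form one orbit. Since $\pr|_{S^k}$ is a local homeomorphism at the poles, $T$ modulo $\Delta$ is a local homeomorphism at these $v$. Thus the graph of $T$ meets $Y$ once and transversally, and $I(T)=1$ by excision.
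\end{proof}

\subsection{Antipodal points}

The case $m=n$ of Theorem~\ref{waist} rests on a result going back to Conner and Floyd~\cite{cf1964}, which we can now prove quickly.

\begin{lem}
\label{antipodal}
If $h\colon S^k\to N$ is continuous and $h_*[S^k]=0$, then $h(v)=h(-v)$ for some $v$.
\end{lem}

\begin{proof}
Take $l=1$, so that $Q=S^k$, and put $F(v)=(h(v),h(-v))$. It suffices to show that $I(F)=1$. For this we may change $h$ by a homotopy and assume that it has a constant value $z$ on the closed lower hemisphere. Let $D$ be the closed upper hemisphere and let $F_0\equiv(z,z)$.

The two discs $v\mapsto(v,h(v))$ and $v\mapsto(v,z)$ in $D\times N$ have a common boundary. Together they form a cycle, whose class in $H_k(D\times N)=H_k(N)$ is $h_*[S^k]=0$. The map $D\times N\to W$, $(v,y)\mapsto[v,(y,z)]$, takes these discs to the graphs of $F$ and $F_0$. Hence $[F]+[F_0]=0$, and Lemma~\ref{constant} applies.
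\end{proof}

\section{Geometric facts}

In this section $1\le m<n$, and $\dist$ is the Euclidean distance.

\subsection{Pancakes}

\begin{defn}
A convex set $V\subset S^n$ of positive measure is an \emph{$\eta$-pancake} if every point of $V$ lies in an $(m+1)$-dimensional linear subspace $E$ such that $\dist(\xi,E)\le\eta$ for all $\xi\in V$.
\end{defn}

The following proof adapts the decay of widths under bisection, used in~\cite[Section~7]{ak2018}, to volumes of coordinate projections.

\begin{lem}
\label{pancake}
For every $\eta>0$ one can choose $l$ and $L_1,\dots,L_l$ so that $V(u)$ is an $\eta$-pancake for every bisecting chain $u$.
\end{lem}

\begin{proof}
Let $\pr_L$ be the orthogonal projection onto an $(m+2)$-dimensional subspace $L$. Suppose a hyperplane with normal in $L$ cuts a convex body $D\subset\mathbb R^{n+1}$ into parts $D^+,D^-$ of equal volume. It divides the width of $D$ in the normal direction into fractions $\lambda_+,\lambda_-$ with sum $1$. Shrinking $D$ towards its extreme points in this direction, we see that $D^\pm$ contains a translate of $\lambda_\pm D$. So $\lambda_+^{n+1}\le1/2$ and $\lambda_-\ge\kappa:=1-2^{-1/(n+1)}$. The projections of $D^+$ and $D^-$ to $L$ have disjoint interiors, whence
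\begin{equation}
\label{decay}
\vol_{m+2}(\pr_L D^+)\le\rho\vol_{m+2}(\pr_L D),\qquad \rho:=1-\kappa^{m+2}<1.
\end{equation}

Let $L_1,\dots,L_l$ list every $(m+2)$-dimensional coordinate subspace $R$ times, and let $u$ be bisecting. Apply~\eqref{decay} to the nested bodies $K_i(u)\cap B$. It shows that every $(m+2)$-dimensional coordinate projection of $K_l(u)\cap B$ has volume $O(\rho^R)$, with a constant depending only on $n$. For $x_0,\dots,x_{m+1}\in V(u)$ this body contains the simplex with vertices $0,x_0,\dots,x_{m+1}$. Hence all maximal minors of the matrix $(x_0,\dots,x_{m+1})$ are $O(\rho^R)$, and so is $|x_0\wedge\dots\wedge x_{m+1}|$.

Now start with any $x_0\in V(u)$. Successively choose $x_j\in V(u)$ at the greatest distance $d_j$ from the span of $x_0,\dots,x_{j-1}$. Then $d_1\ge\dots\ge d_{m+1}>0$, and
$$
d_{m+1}^{\,m+1}\le d_1\cdots d_{m+1}=|x_0\wedge\dots\wedge x_{m+1}|=O(\rho^R).
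$$
For $R$ large in terms of $n$ and $\eta$ we get $d_{m+1}\le\eta$, so the span of $x_0,\dots,x_m$ serves as $E$.
\end{proof}

\subsection{The center of a pancake}

Fix $0<\delta<1/4$. Let $V$ be a $\delta^3$-pancake, let $K$ be the cone over $V$, and consider the continuous function
$$
f(y)=\vol_{n+1}\bigl(K\cap(y+\delta B)\bigr),\qquad y\in\mathbb R^{n+1}.
$$
Cones, small balls of maximal measure, and concavity of the measure of a moving ball already occur in Memarian's work~\cite{mem2009,mem2010}. What we gain by maximizing $f$ over the strictly convex body $B$ is uniqueness.

\begin{lem}
\label{center}
The maximum of $f$ on $B$ is attained at exactly one point $c=c(V)$. Moreover:

1) $c\in V$, and $\langle\xi,c\rangle\ge0$ for all $\xi\in V$;

2) $f$ is nonincreasing along every ray that starts at $c$ and is orthogonal to $c$.
\end{lem}

\begin{proof}
The Brunn--Minkowski inequality~\cite[Section~7.1]{schneider} says that $\vol_{n+1}^{1/(n+1)}$ is concave under Minkowski combinations of convex bodies. Since $K$ is convex, the sets $K_y=K\cap(y+\delta B)$ satisfy $K_{(1-t)y+ty'}\supseteq(1-t)K_y+tK_{y'}$ for $0\le t\le 1$. So the set $\{f>0\}$ is convex and $f^{1/(n+1)}$ is concave on it.

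Let $f_0=\max_B f>0$. The set $K\cap2B$ lies within distance $2\delta^3<\delta$ of a proper subspace, so it contains no ball of radius $\delta$. Hence $f_0<\vol_{n+1}(\delta B)$. On the other hand, $K$ is a cone with nonempty interior, so $f(y_1)=\vol_{n+1}(\delta B)$ for some $y_1$.

By concavity, any small step towards $y_1$ from a point of the convex set $P=\{f\ge f_0\}$ makes $f>f_0$. Therefore $P$ misses the interior of $B$. The nonempty convex set $P\cap B$ then lies in $S^n$, so it is a single point $c$. As $c$ is the point of $P$ nearest to the origin,
\begin{equation}
\label{halfspace}
P\subseteq\{y : \langle y,c\rangle\ge1\}.
\end{equation}

Let $c'$ be the point of $K$ nearest to $c$. Then $|c'-x|\le|c-x|$ for all $x\in K$, including $x=0$. So $c'\in B$ and $f(c')\ge f(c)$, which gives $c=c'\in V$. For $\xi\in V$ we have $K+\xi\subseteq K$, so $f(c+\xi)\ge f(c)$, and~\eqref{halfspace} gives $\langle\xi,c\rangle\ge0$.

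By~\eqref{halfspace}, the open set $\{f>f_0\}$ misses the hyperplane $\langle y,c\rangle=1$. Thus $f(y)\le f(c)$ for $y$ in this hyperplane. Since the superlevel sets of $f$ are convex, $f\ge f(y)$ on the segment $[c,y]$. This proves claim~2.
\end{proof}

\subsection{The measure near the center}

For $0<\epsilon\le\pi/2$ put $\beta(\epsilon)=\mu U_\epsilon(S^{n-m})$. The points at distance $\theta$ from $S^{n-m}$ form the product of an $(n-m)$-sphere of radius $\cos\theta$ and an $(m-1)$-sphere of radius $\sin\theta$. Hence
$$
\beta(\epsilon)=\frac{\int_0^\epsilon\psi(\theta)\,d\theta}{\int_0^{\pi/2}\psi(\theta)\,d\theta},\qquad \psi(\theta)=\cos^{n-m}\theta\,\sin^{m-1}\theta .
$$

\begin{lem}
\label{estimate}
There is a constant $C=C(n)$ such that for every $\delta^3$-pancake $V$ and all $0<\epsilon\le\pi/2$
$$
\mu\bigl(V\cap U_{\epsilon+2\delta}(c(V))\bigr)\ge(1-C\delta)\,\beta(\epsilon)\,\mu V.
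$$
\end{lem}

\begin{proof}
All implied constants below depend only on $n$. Take a subspace $E$ through $c=c(V)$ as in the definition of a pancake. Let $A=\{y\in E:\langle y,c\rangle=1\}$, an affine $m$-plane. Let $A_\epsilon$ be the set of its points that make an angle $\theta<\epsilon$ with $c$, so that $A_{\pi/2}=A$. We compute the integral
$$
J(\epsilon)=\int_{A_\epsilon}f(y)\,|y|^{-n-1}\,dy
$$
in two ways.

First use polar coordinates in $A$ centered at $c$. Since $|y-c|=\tan\theta$ and $|y|=1/\cos\theta$, the radial part of the measure $|y|^{-n-1}dy$ is
$$
\cos^{n+1}\theta\,\tan^{m-1}\theta\,d(\tan\theta)=\psi(\theta)\,d\theta.
$$
On each ray $f$ is nonincreasing by Lemma~\ref{center}, so its $\psi$-weighted mean over $[0,\epsilon)$ is at least its $\psi$-weighted mean over $[0,\pi/2)$. Therefore
\begin{equation}
\label{mean}
J(\epsilon)\ge\beta(\epsilon)J(\pi/2).
\end{equation}

Next write $f(y)$ as an integral over $x\in K$ and change the order of integration. By Lemma~\ref{center}, almost every $\xi\in V$ has $t:=\langle\xi,c\rangle>0$. Parametrize the ray through such a $\xi$ by $x=s\xi/t$. Then $dx=\sigma|x|^{n+1}s^{-1}\,ds\,d\mu(\xi)$, where $\sigma$ is the area of $S^n$, and we get
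$$
J(\epsilon)=\sigma\int_V\left(\iint_{\Omega_\epsilon(\xi)}\frac{|x|^{n+1}}{s\,|y|^{n+1}}\,ds\,dy\right)d\mu(\xi),
$$
where
$$
\Omega_\epsilon(\xi)=\{(s,y)\in\mathbb R\times A_\epsilon : |s\xi/t-y|\le\delta\}.
$$
On $\Omega_\epsilon(\xi)$ we have $|x-y|\le\delta$, $|y|\ge1$, and $|s-1|=|\langle x-y,c\rangle|\le\delta$. So the integrand is $1+O(\delta)$. Also the angle between $x$ and $y$ is at most $\arcsin\delta<2\delta$, so $\Omega_\epsilon(\xi)$ is empty unless $\xi\in U_{\epsilon+2\delta}(c)$.

To estimate the volume of $\Omega_\epsilon(\xi)$, write $\xi/t=\xi'+\xi''$ with $\xi'\in A$ and $\xi''\perp E$. Then $|\xi''|\le\delta^3/t$ and
$$
|x-y|^2=|s\xi'-y|^2+|s\xi''|^2.
$$
Since $\langle\xi',c\rangle=1$, the map $(s,y)\mapsto s\xi'-y$ is a volume-preserving affine bijection $\mathbb R\times A\to E$. Hence $\vol_{m+1}\Omega_\epsilon(\xi)\le\omega$, where $\omega$ is the volume of an $(m+1)$-ball of radius $\delta$. Conversely, suppose that $t\ge\delta$ and $|s\xi'-y|\le\delta-2\delta^2$. Then $|s-1|\le\delta$ and $|s\xi''|\le2\delta^2$, so $(s,y)\in\Omega_{\pi/2}(\xi)$. Thus $\vol_{m+1}\Omega_{\pi/2}(\xi)\ge(1-2\delta)^{m+1}\omega$ for all $\xi$ in $V'=\{\xi\in V:\langle\xi,c\rangle\ge\delta\}$. We conclude that
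\begin{equation}
\label{fubini}
\begin{aligned}
J(\epsilon)&\le(1+O(\delta))\,\sigma\omega\,\mu\bigl(V\cap U_{\epsilon+2\delta}(c)\bigr),\\
J(\pi/2)&\ge(1-O(\delta))\,\sigma\omega\,\mu V'.
\end{aligned}
\end{equation}

Finally, by convexity and Lemma~\ref{center}, $V$ is a union of geodesic segments of length at most $\pi/2$ starting at $c$. In polar coordinates around $c$, the measure $\mu$ has density proportional to $\sin^{n-1}\theta$ on each of them. A segment that leaves $V'$ is longer than $\pi/3$, and its part outside $V'$ has length at most $\arcsin\delta<2\delta$. So this part carries at most the fraction $2\delta/\int_0^{\pi/3}\sin^{n-1}\theta\,d\theta$ of the mass of the segment. Hence $\mu V'\ge(1-O(\delta))\mu V$, and the lemma follows from~\eqref{mean} and~\eqref{fubini}.
\end{proof}

\section{Proof of Theorem~\ref{partition}}

Take $N=M\times\mathbb R$ and $k=m+1$. Identify each $L_i$ isometrically with $\mathbb R^{k+1}$, and for $v\in Q$ regard the vectors $v_w$ of level $i$ as elements of $L_i$. The vectors along the path to a leaf $a$ then form a chain $u^a=u^a(v)$. Since siblings carry opposite vectors, the sets $V(u^a)$ form a partition of $S^n$. Likewise, the sets belonging to the leaves below a vertex $w$ partition the intersection of the hemispheres along the path to $w$.

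Fix a unit vector $e\in L_1$ and define a continuous equivariant map $b\colon Q\to\mathbb R^q$ by
$$
b_a(v)=\mu V(u^a)+\langle e,u^a_1\rangle.
$$
Let $Z\subseteq Q$ be the closed invariant set where all the $b_a$ are equal. The sum of the $b_a$ over the leaves below a vertex $w$ of level $1$ is $\frac12+\frac q2\langle e,v_w\rangle$. On $Z$ the two such sums agree, while the two vectors $v_w$ are opposite. Hence on $Z$ we have $\langle e,u_1^a\rangle=0$ and $\mu V(u^a)=1/q$ for every $a$. Consequently all the chains $u^a$ are bisecting, and $p(u^a)\ne e$ because $\langle p(u^a),u^a_1\rangle>0$.

Identify $S^n\setminus\{e\}$ with $\mathbb R^n$. Extend the equivariant map $Z\to(\mathbb R^n)^q$, $v\mapsto(p(u^a))_a$, to $Q$ by the Tietze theorem, and average it over $G$ to obtain an equivariant extension $\phi\colon Q\to(\mathbb R^n)^q$. The maps
$$
F_t\colon Q\to N^q,\qquad F_t(v)=\bigl(h(t\phi_a(v)),\ t\,b_a(v)\bigr)_a,\qquad 0\le t\le1,
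$$
form an equivariant homotopy, and $F_0$ is constant with value in $\Delta$. By Lemma~\ref{constant} we have $I(F_1)=1$, so $F_1(v)\in\Delta$ for some $v$. Equality of the second components means that $v\in Z$. Equality of the first components then means that the points $h(p(u^a))$ coincide. \qed

\section{Proof of Theorem~\ref{waist}}

If $M$ has a boundary, we replace it by its double; this preserves the assumptions and the nonempty fibers. For $m=0$ the assumptions force $h$ to be constant, and there is nothing to prove. For $m=n\ge1$, Lemma~\ref{antipodal} gives a fiber that contains an equatorial $S^0$. So let $1\le m<n$.

Fix $0<\delta<1/4$ and choose $L_1,\dots,L_l$ by Lemma~\ref{pancake} with $\eta=\delta^3$. For a bisecting chain $u$ put $c(u)=c(V(u))$. This point depends continuously on $u$. Indeed, if bisecting chains $u^{(j)}$ tend to $u$, then the symmetric difference of $K_l(u^{(j)})\cap2B$ and $K_l(u)\cap2B$ has volume tending to zero. So the corresponding functions $f$ converge uniformly on $B$. Every limit point of $c(u^{(j)})$ therefore maximizes the limit function, and equals $c(u)$ by uniqueness.

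Since $c(u)\in V(u)$, we have $\langle c(u),u_1\rangle\ge0$. Hence
$$
p(u)=\frac{c(u)+\delta u_1}{|c(u)+\delta u_1|}
$$
is a center function, and its spherical distance from $c(u)$ is at most $\arcsin\delta<2\delta$. Theorem~\ref{partition} gives a partition $V(u^1),\dots,V(u^q)$ for which all the points $p(u^a)$ lie in one fiber $h^{-1}(z_\delta)$. By Lemma~\ref{estimate}, for all $0<\epsilon\le\pi/2$ simultaneously,
\begin{equation}
\label{approx}
\mu U_{\epsilon+4\delta}(h^{-1}(z_\delta))\ge\sum_{a=1}^q\mu\bigl(V(u^a)\cap U_{\epsilon+2\delta}(c(u^a))\bigr)\ge(1-C\delta)\beta(\epsilon).
\end{equation}

As $h(S^n)$ is compact, there is a sequence $\delta_j\to0$ along which $z_{\delta_j}$ converges to a point $z$. By compactness of $S^n$, every neighborhood of $h^{-1}(z)$ contains $h^{-1}(z_{\delta_j})$ for large $j$. So for $0<\epsilon'<\epsilon\le\pi/2$ and large $j$,
$$
U_{\epsilon'+4\delta_j}(h^{-1}(z_{\delta_j}))\subseteq U_\epsilon(h^{-1}(z)),
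$$
and~\eqref{approx} gives $\mu U_\epsilon(h^{-1}(z))\ge\beta(\epsilon')$. Letting $\epsilon'\to\epsilon$, we obtain the required inequality for all $\epsilon\le\pi/2$ with the same point $z$. Since $\beta(\pi/2)=1$, it also holds for larger $\epsilon$. \qed

\end{document}
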